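# A short proof of the risk bounds for multiclass classification by sparse multinomial logistic regression

Claude

*Autonomous unpublished manuscript*

## Abstract

We give a short, self-contained proof of the misclassification excess risk bounds of Abramovich, Grinshtein and Levy for multinomial logistic regression with a complexity penalty, with and without the low-noise condition. The original proof uses bracketing entropy and chaining. We replace both by an affine change of variables in an integral over the parameter set. All constants are explicit. The bound $\ln\frac{1-\delta}{\delta}$ on the linear predictors enters only through one penalty constant, of order $\ln\ln(1/\delta)$, and we show that penalty constants of smaller order can make the classifier inconsistent.

## 1 Introduction

In multiclass classification one predicts a label $Y\in\{1,\ldots,L\}$ from a feature vector $\mathbf X\in\mathbb R^d$. A classifier $\eta$ has error $R(\eta)=P(Y\ne\eta(\mathbf X))$, which is smallest for the Bayes classifier $\eta^*$. A classifier $\widehat\eta$ built from $n$ independent observations is assessed by its excess risk $\mathcal E(\widehat\eta,\eta^*)=ER(\widehat\eta)-R(\eta^*)$. When $d$ is large, a standard approach is to fit a logistic model on a subset of features chosen by penalized likelihood.

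Abramovich and Grinshtein (2019) analyzed this approach for two classes. Abramovich, Grinshtein and Levy (2021), henceforth AGL, treated general $L$. Their main result (Theorem 3, which contains their Theorem 1) bounds the excess risk by a constant times
$$
\left(\frac{d_0(L-1)+d_0\ln(de/d_0)}{n}\right)^{\frac{\alpha+1}{\alpha+2}},
$$
where $d_0$ is the unknown number of relevant features and $\alpha\ge0$ is the low-noise exponent. They also obtained a minimax lower bound and studied convex relaxations, which Levy and Abramovich (2023) developed further. The present paper concerns the upper bound.

The difficulty is to control the likelihood uniformly over each model, for an arbitrary feature distribution, without losing a factor $\ln n$. AGL compute local bracketing numbers and prove an extension of a theorem of Yang and Barron (1998), using peeling and chaining with adaptive truncation. They then apply the calibration theory of Ávila Pires and Szepesvári (2016). Related exponential bounds appear in Golubev and Spokoiny (2009) and in Puchkin and Zhivotovskiy (2023). The latter treat a fixed convex model by symmetrization, peeling, chaining and Talagrand's inequality. Chardon, Pathak and Zhivotovskiy (2026) bound the binary likelihood ratio with no boundedness assumption, and show that an extra logarithmic factor is then unavoidable.

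Our proof uses no empirical process theory. If a concave log-likelihood is large at one point, then it is large on average over a shrunken copy of the parameter set placed at that point. Its maximum is therefore controlled by integrals over the whole set, and Fubini's theorem bounds their expectations. Besides this, we need only the Cauchy–Schwarz and Jensen inequalities and elementary bounds on the exponential function.

Several ingredients are borrowed. Summing Hellinger affinities over penalized models goes back to Barron and Cover (1991); see also Zhang (2006). Shrinking a convex set towards an optimum is the volume argument of Blum and Kalai (1999) and Hazan, Agarwal and Kale (2007). The closest precedent is Audibert and Catoni (2010), who remove the factor $\ln n$ for a randomized estimator by comparing two Gibbs integrals. Passing from pointwise to uniform bounds by convexity is classical (Pollard, 1991). The contribution here is Lemma 2, which combines these ideas into a maximal inequality for the likelihood itself.

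Section 2 defines the classifier. Section 3 gives the basic risk bound and discusses the penalty constants, and Section 4 treats the low-noise case. The Appendix contains the proofs, which rely on none of the results cited above.

## 2 Construction of the classifier

### 2.1 Multinomial logistic regression model

Let $\mathbf X$ have distribution $P_X$ with support $\mathcal X$. The features are linearly independent, that is, $\mathcal X$ spans $\mathbb R^d$. For a matrix $B\in\mathbb R^{d\times L}$ with columns $\beta_1,\ldots,\beta_L$, where $\beta_L=0$, put
$$
p_B(l\mid\mathbf x)=\frac{\exp(\beta_l^T\mathbf x)}{\sum_{k=1}^L\exp(\beta_k^T\mathbf x)},\qquad l=1,\ldots,L. \tag{1}
$$
The observations $(\mathbf X_i,Y_i)$, $i=1,\ldots,n$, are i.i.d. with $P(Y=l\mid\mathbf X=\mathbf x)=p_{B^*}(l\mid\mathbf x)$. Let $M^*$ be the set of nonzero rows of $B^*$. The model is called $d_0$-sparse if $|M^*|\le d_0$.

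Fix $0<\delta<1/2$, set $C_0=\ln\frac{1-\delta}{\delta}$, and define
$$
\mathcal B=\{B:\ \beta_L=0,\ \ |\beta_l^T\mathbf x|\le C_0\ \text{ for all } \mathbf x\in\mathcal X \text{ and all } l\}.
$$
This set is closed and convex. It is bounded because $\mathcal X$ spans $\mathbb R^d$.

**Assumption (A).** *$B^*\in\mathcal B$.*

AGL also express this assumption as $\delta<p_{B^*}(l\mid\mathbf x)<1-\delta$. That condition implies ours and forces $L<1/\delta$, whereas ours leaves $L$ unrestricted.

### 2.2 Penalized maximum likelihood estimation

For $M\subseteq\{1,\ldots,d\}$, let $\mathcal B_M$ consist of the matrices in $\mathcal B$ whose rows outside $M$ vanish. Write $\ell(B)=\sum_{i=1}^n\ln p_B(Y_i\mid\mathbf X_i)$ and
$$
Pen(k)=c_1k(L-1)+c_2k\ln\frac{de}{k},\qquad Pen(0)=0. \tag{2}
$$
The estimator and the classifier are
$$
(\widehat M,\widehat B)\in\arg\max_{M,\ B\in\mathcal B_M}\{\ell(B)-Pen(|M|)\},\qquad
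\widehat\eta(\mathbf x)=\arg\max_l\ \widehat\beta_l^T\mathbf x, \tag{3}
$$
with ties broken measurably. Since $Pen$ increases on $[0,d]$, in a $d_0$-sparse model we have
$$
\ell(\widehat B)-\ell(B^*)\ge Pen(|\widehat M|)-Pen(d_0). \tag{4}
$$

AGL restrict the candidate matrices by a norm bound, and their proof applies Assumption (A) to every candidate. We impose this requirement directly. Our upper bounds use only (4) and $\widehat B\in\mathcal B_{\widehat M}$. They therefore also hold when the search is limited to any subset of $\mathcal B$ containing $B^*$, such as a norm ball when the features are bounded.

## 3 Misclassification excess risk bounds

Define the Hellinger distance $d_H$ by
$$
d_H^2(B,B')=\frac12\int\sum_{l=1}^L\Big(\sqrt{p_B(l\mid\mathbf x)}-\sqrt{p_{B'}(l\mid\mathbf x)}\Big)^2dP_X(\mathbf x).
$$

**Theorem 1.** *Consider a $d_0$-sparse model (1) satisfying Assumption (A), and the procedure (2)–(3) with*
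$$
c_1\ge5\ln(13+26C_0),\qquad c_2\ge10. \tag{5}
$$
*Then, for all $n\ge1$, $1\le d_0\le d$ and $P_X$,*
$$
E\,d_H^2(\widehat B,B^*)\le\frac{8\,Pen(d_0)}{n}
\qquad\text{and}\qquad
\mathcal E(\widehat\eta,\eta^*)\le8\sqrt{\frac{Pen(d_0)}{n}}.
$$

The bounds are uniform in $B^*$, and the procedure does not use $d_0$. The second bound is Theorem 1 of AGL, with their constant $C_1(\delta)$ equal to $8\sqrt{\max(c_1,c_2)}$.

AGL call $c_1$ and $c_2$ absolute constants and refer to their proof for the values. In that proof $c_1$ is a multiple of $\ln\frac{18\sqrt2}{\delta^2(1-\delta)}$, so it grows like $\ln(1/\delta)$. Condition (5) requires only order $\ln\ln(1/\delta)$, and permits all larger values. The next theorem shows that this remaining dependence on $\delta$ is necessary for the procedure (3). It plays no part in the proof of the upper bounds.

**Theorem 2.** *There are absolute constants $c,\delta_0>0$ with the following property. Suppose that $\delta\le\delta_0$ and that $c_1,c_2>0$ satisfy $c_1+c_2\le c\ln\ln(1/\delta)$. Then there is a sequence of models satisfying Assumption (A), with $L=2$, $d_0=1$, $d\le n$ and $n\to\infty$, along which $\mathcal E(\widehat\eta,\eta^*)$ stays bounded away from zero.*

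## 4 Improved bounds under the low-noise condition

Let $p_{(1)}(\mathbf x)\ge p_{(2)}(\mathbf x)$ be the two largest true class probabilities. AGL use the following multiclass form of the condition of Mammen and Tsybakov (1999).

**Assumption (B).** *For some $C>0$, $\alpha\ge0$ and $h^*>0$,*
$$
P\big(p_{(1)}(\mathbf X)-p_{(2)}(\mathbf X)\le h\big)\le Ch^\alpha\qquad\text{for all } 0<h\le h^*.
$$

Decreasing $h^*$ preserves the assumption, so we take $h^*\le1$.

**Theorem 3.** *Under the conditions of Theorem 1 and Assumption (B),*
$$
\mathcal E(\widehat\eta,\eta^*)\le\Big(C+\frac{64}{h^*}\Big)\max(c_1,c_2)\left(\frac{d_0(L-1)+d_0\ln(de/d_0)}{n}\right)^{\frac{\alpha+1}{\alpha+2}}
$$
*for all $1\le d_0\le d$ and all $\alpha\ge0$.*

This is Theorem 3 of AGL, with the dependence on the constants in Assumption (B) made explicit. One classifier attains the bound for every $d_0$ and $\alpha$.

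## Appendix

Throughout, put
$$
\rho=1+2C_0,\qquad t=\frac1{13\rho},\qquad \Lambda(B)=\ell(B)-\ell(B^*),\qquad Q(B)=n\,d_H^2(B,B^*).
$$
We write $p_B$ for $p_B(Y\mid\mathbf X)$, and $E_B$ for expectation over one observation drawn with parameter $B$. Thus $E_B\sqrt{p_{B'}/p_B}=1-d_H^2(B,B')$.

We use two properties of the function
$$
\ln p_B(y\mid\mathbf x)=\beta_y^T\mathbf x-\ln\sum_{l=1}^L e^{\beta_l^T\mathbf x}.
$$
First, it is concave in $B$. Second, each of its two terms varies by at most $2C_0$ as $B$ ranges over $\mathcal B$. Hence $|\ln(p_B/p_{B'})|\le4C_0$ for $B,B'\in\mathcal B$.

### Proof of Theorem 1

We need two lemmas, proved below. The first is a variant of the usual comparisons with the Hellinger distance for bounded likelihood ratios (cf. Birgé and Massart, 1998). It serves only to prove the second.

**Lemma 1.** *For all $B,B'\in\mathcal B$:*

*(i) $E_B\,(p_B/p_{B'})^{t/2}\le1+\frac14d_H^2(B,B')$;*

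*(ii) $d_H\big(B,(1-t)B+tB'\big)\le\frac12d_H(B,B')$.*

**Lemma 2.** *Let $K\subseteq\mathcal B$ be a compact convex set of dimension $m$ containing $B^*$, and let $S=\max_{B\in K}\{\Lambda(B)+Q(B)/4\}$. Then $Ee^{S/5}\le t^{-m}$.*

For each $M$, let $S_M$ be the maximum in Lemma 2 for $K=\mathcal B_{M\cup M^*}$. This set has dimension at most $(L-1)(|M|+d_0)$, and $t^{-1}\le e^{c_1/5}$ by (5). Therefore
$$
Ee^{S_M/5}\le e^{c_1(L-1)(|M|+d_0)/5}.
$$
By (4),
$$
\tfrac14Q(\widehat B)\le S_{\widehat M}-Pen(|\widehat M|)+Pen(d_0).
$$
Divide by $5$, exponentiate, and bound the term indexed by $\widehat M$ by the sum over all $M$. This gives
$$
Ee^{Q(\widehat B)/20}\le e^{Pen(d_0)/5}\,e^{c_1(L-1)d_0/5}\left(1+\sum_{k=1}^d\binom dk\Big(\frac{de}k\Big)^{-c_2k/5}\right).
$$
Since $\binom dk\le(de/k)^k$ and $c_2\ge10$, the last factor is at most $\sum_{k\ge0}e^{-k}<2\le e^{c_2d_0\ln(de/d_0)/5}$. Hence $Ee^{Q(\widehat B)/20}\le e^{2Pen(d_0)/5}$. Jensen's inequality yields $EQ(\widehat B)\le8\,Pen(d_0)$, which is the first bound.

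For the second bound, fix $\mathbf x$ and write $p_l=p_{B^*}(l\mid\mathbf x)$ and $\widehat p_l=p_{\widehat B}(l\mid\mathbf x)$. Let $r(\mathbf x)=p_{\eta^*(\mathbf x)}-p_{\widehat\eta(\mathbf x)}\ge0$. Then $\mathcal E(\widehat\eta,\eta^*)=Er(\mathbf X)$, where $\mathbf X$ is independent of the sample. Because $\widehat\eta(\mathbf x)$ maximizes $\widehat p_l$,
$$
r(\mathbf x)\le\sum_l|p_l-\widehat p_l|\le2\Big(\sum_l\big(\sqrt{p_l}-\sqrt{\widehat p_l}\big)^2\Big)^{1/2},
$$
where the last step is the Cauchy–Schwarz inequality. Consequently,
$$
Er^2(\mathbf X)\le8\,Ed_H^2(\widehat B,B^*)\le\frac{64\,Pen(d_0)}n, \tag{6}
$$
and $Er\le(Er^2)^{1/2}$ completes the proof. ∎

#### Proof of Lemma 1

Put $u=\frac12\ln(p_B/p_{B'})$, $v=1-e^{-u}$ and $H^2=d_H^2(B,B')$. Then
$$
|u|\le\rho-1,\qquad E_Bv=H^2,\qquad E_Bv^2=2H^2.
$$
The inequality $e^x\ge1+x$ at $x=-u$ and at $x=u$ gives $v\le u\le(1+u)v$. Thus $0\le u\le\rho v$ if $u\ge0$, and $v\le u<0$ otherwise. In both cases $|u|\le\rho|v|$, and so $u\le v+uv\le v+\rho v^2$.

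Since $|tu|\le1$,
$$
e^{tu}\le1+tu+t^2u^2\le1+tv+(t\rho+t^2\rho^2)v^2 .
$$
Taking expectations and using $t\le t\rho=1/13$, we obtain
$$
E_Be^{tu}\le1+\Big(\frac3{13}+\frac2{169}\Big)H^2\le1+\frac{H^2}4,
$$
which is (i).

For (ii), let $B_t=(1-t)B+tB'$. Concavity of $\ln p_B$ gives $\sqrt{p_{B_t}/p_B}\ge e^{-tu}\ge2-e^{tu}$. Taking expectations and applying (i) gives $1-d_H^2(B,B_t)\ge1-H^2/4$. ∎

#### Proof of Lemma 2

If $m=0$, then $S=0$, so assume $m\ge1$. For a fixed $B\in K$, independence and Lemma 1(i) give
$$
Ee^{\Lambda(B)/2}=\Big(1-\frac{Q(B)}n\Big)^n\le e^{-Q(B)},\qquad
Ee^{-t\Lambda(B)/2}\le\Big(1+\frac{Q(B)}{4n}\Big)^n\le e^{Q(B)/4}.
$$
Hence the random functions $F=\exp(\frac12\Lambda+\frac34Q)$ and $G=\exp(-\frac t2\Lambda-\frac54Q)$ satisfy, at every point of $K$,
$$
EF\le e^{-Q/4},\qquad EG\le e^{-Q}. \tag{7}
$$

All integrals below are over $K$, with respect to Lebesgue measure on its affine hull. For any $U\in K$, the map $W\mapsto(1-t)U+tW$ sends $K$ into itself and has Jacobian $t^m$. So, for every continuous $\varphi\ge0$,
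$$
\int\varphi\big((1-t)U+tW\big)\,dW\le t^{-m}\int\varphi. \tag{8}
$$
We apply (8) twice, once at the true parameter and once at the maximizer.

First take $U=B^*$ and $\varphi=e^{-Q}$. By Lemma 1(ii), $Q((1-t)B^*+tW)\le Q(W)/4$. With $Z=\int e^{-Q}\in(0,\infty)$, we get
$$
\int e^{-Q/4}\le t^{-m}Z. \tag{9}
$$

Now fix the sample and let $U$ attain the maximum $S$. Note that $S\ge0$, because $B^*\in K$. For $W\in K$ put $V=(1-t)U+tW$. By the triangle inequality and Lemma 1(ii),
$$
d_H(U,B^*)\le d_H(V,B^*)+\tfrac12d_H(U,W)\le d_H(V,B^*)+\tfrac12d_H(U,B^*)+\tfrac12d_H(W,B^*).
$$
Thus $\sqrt{Q(U)}\le2\sqrt{Q(V)}+\sqrt{Q(W)}$, and so $Q(U)\le6Q(V)+6Q(W)$. Concavity gives $(1-t)\Lambda(U)\le\Lambda(V)-t\Lambda(W)$. Since $t\le1/5$, these two bounds imply
$$
\tfrac45S\le(1-t)\Lambda(U)+\tfrac14Q(U)\le\Lambda(V)-t\Lambda(W)+\tfrac32Q(V)+\tfrac32Q(W).
$$
Equivalently, $e^{S/5}e^{-Q(W)}\le\sqrt{F(V)G(W)}$. Integrate over $W$, and apply the Cauchy–Schwarz inequality and (8):
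$$
Z\,e^{S/5}\le\Big(t^{-m}\int F\Big)^{1/2}\Big(\int G\Big)^{1/2}.
$$
The random point $U$ no longer appears on the right. Take expectations and use the Cauchy–Schwarz inequality, Fubini's theorem, (7) and (9):
$$
Z\,Ee^{S/5}\le\Big(t^{-m}\int e^{-Q/4}\Big)^{1/2}Z^{1/2}\le t^{-m}Z. \qquad ∎
$$

### Proof of Theorem 3

We use the standard splitting at a margin level (see, e.g., Audibert and Tsybakov, 2007). If $r(\mathbf x)>0$, then $r(\mathbf x)\ge p_{(1)}(\mathbf x)-p_{(2)}(\mathbf x)$. Considering the cases $r\le h$ and $r>h$, we get
$$
r\le h\,I\{p_{(1)}-p_{(2)}\le h\}+\frac{r^2}h\qquad\text{for every } h>0.
$$
Put $\varepsilon=Pen(d_0)/n$. By Assumption (B) and (6),
$$
\mathcal E(\widehat\eta,\eta^*)\le Ch^{\alpha+1}+\frac{64\,\varepsilon}h\qquad\text{for } 0<h\le h^*.
$$
If $\varepsilon\le1$, the choice $h=h^*\varepsilon^{1/(\alpha+2)}$ gives
$$
\mathcal E(\widehat\eta,\eta^*)\le\Big(C+\frac{64}{h^*}\Big)\varepsilon^{\frac{\alpha+1}{\alpha+2}}.
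$$
If $\varepsilon>1$, the same bound holds because $\mathcal E\le1$. The theorem follows from (2), since $\max(c_1,c_2)\ge1$. ∎

### Proof of Theorem 2

The construction uses quadratic polynomials to isolate rare labels. Polynomial (Vandermonde) designs also underlie the likelihood ratio lower bound of Chardon, Pathak and Zhivotovskiy (2026).

Put $k=\lfloor C_0^{1/5}\rfloor$. By choosing $\delta_0$ and $c$ small, we may assume that $k$ is as large as needed below and that $c_1+c_2\le(\ln k)/240$. Let $n=2Jk$ and $d=3J+1$, where $J\to\infty$. Group the last $3J$ features into $J$ blocks of three.

With probability $1/2$, let $\mathbf X=(4,0,\ldots,0)$. Otherwise draw independently:

- $j$ uniformly from $\{1,\ldots,J\}$;
- $a$ uniformly from $\{1,\ldots,k^2\}$;
- $s$ from $\{1,2,-1\}$ with probabilities $1-2k^{-2}$, $k^{-2}$, $k^{-2}$.

Then set the first feature to $1$, block $j$ to $s(1,a,a^2)$, and the other blocks to zero. The features are linearly independent. Let $\beta_1^*=(-\ln(k-1),0,\ldots,0)^T$. Assumption (A) holds, $\eta^*\equiv2$, and $P(Y=1\mid\mathbf X)=1/k$ on every block.

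On block $j$ the fitted predictor has the form $b+s\,q_j(a)$, where $q_j$ is a polynomial of degree at most two. The constraint at $(4,0,\ldots,0)$ gives $|b|\le C_0/4$.

Call block $j$ *good* if it contains between $k/2$ and $2k$ observations, all with $s=1$, and exactly one of them has $Y=1$, at a value $a=a_j$ shared with no other observation in the block. As $J\to\infty$, the counts of the types $(a,s,Y)$ in a block converge to independent Poisson variables. Their means add up to $k$ in total, to $1$ for $Y=1$, to $2/k$ for $s\ne1$, and to $1/k$ for each value of $a$. The limiting probability of being good therefore tends to $e^{-1}$ as $k\to\infty$. So for large $k$ and all sufficiently large $J$, the expected number of good blocks is at least $J/3$.

Call a block *correct* if $\widehat\eta=2$ at all of its points. Let $N$ be the number of blocks that are both good and correct, and consider one of them. With $z=-b$, the inequalities $b+s\,q_j(a)\le0$ for $s=-1$ and $s=2$ give $z\ge0$ and $-2z\le b+q_j(a)\le-z/2$. The contribution of this block to $-\ell(\widehat B)$ is therefore at least
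$$
\frac z2+\Big(\frac k2-1\Big)\frac{e^{-2z}}2\ge\frac18\ln k.
$$
For the last inequality, use the first term if $z\ge\frac14\ln k$ and the second term otherwise.

On each of these $N$ blocks, replace $q_j$ by $w_j-b$, where $w_j(a)=2\big(1-2(a-a_j)^2\big)\ln k$. Each observation in the block now contributes at most $k^{-2}$ to $-\ell$, so the block contributes at most $1$. The new matrix belongs to $\mathcal B$, because
$$
|b+s(w_j(a)-b)|\le2|b|+2|w_j(a)|\le\frac{C_0}2+8k^4\ln k\le C_0.
$$
Comparing it with $\widehat B$ in (3) gives, for large $k$,
$$
\frac{N\ln k}{10}\le N\Big(\frac18\ln k-1\Big)\le Pen(d)\le4J(c_1+c_2)\le\frac{J\ln k}{60}.
$$
Hence $N\le J/6$, and the expected number of blocks that are not correct is at least $J/6$. Each of them contains a point of probability at least $1/(2Jk^4)$ at which $r=1-2/k$. Thus
$$
\mathcal E(\widehat\eta,\eta^*)\ge\frac{1-2/k}{12k^4}
$$
for all sufficiently large $J$. ∎
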